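# Hamiltonian Dynamics of Nonabelian Defects in Complex Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A balance between Magnus and Peach–Koehler forces is used to extend the Lie–Poisson bracket of perfect complex fluids, so that the defects of a nonabelian order parameter may slip through the material. No new fields are introduced. For every order parameter group, this gives Hamiltonian and Euler–Poincaré equations for planar defects and for locally parallel defect lines. Kelvin's circulation theorem then holds in the presence of the defects.

General defect densities in three dimensions behave differently. If the group has dimension at least two, no nonzero algebraic Hall term that transports them with a single velocity satisfies the Jacobi identity. However, a Hall term with a four-component slip does satisfy it, for every group that is not solvable. For $SO(3)$ we prove that this is the only nonzero algebraic Hall term of any kind. It contains no free parameter, and its equations are generically not hyperbolic.

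## 1 Introduction

**Definitions.** A complex fluid with ***order parameter group*** $\mathcal O$ carries a strain one-form $\gamma$ with values in the Lie algebra $\mathfrak o$. The curvature $B$ of $\gamma$ is the ***defect density***. For ***perfect complex fluids*** (PCFs), Holm [2002] derived the Euler–Poincaré equations for an arbitrary $\mathcal O$ and recovered the Lie–Poisson bracket of Holm and Kupershmidt [1988]. That bracket permits $B\neq0$, but it freezes the defects into the fluid.

The last section of Holm [2002] lets the defects move when $\mathcal O=U(1)$, by analogy with the Hall effect in plasmas. See also Holm [1987, 2001]. When the mass density of the vortices is identified with that of the fluid, this amounts to filling the empty $\gamma$–$\gamma$ entry of the Hamiltonian matrix. We call such an entry a ***Hall term***. The nonabelian case is left open there.

Gay-Balmaz and Ratiu [2008, 2009] obtained both the frozen nonabelian theory and the abelian Hall models by reduction. Defects may also be treated as a fluid with its own momentum, as in Volovik and Dotsenko [1980]. The closest recent work is Gay-Balmaz, Ratiu and Tronci [2026]. They use minimal coupling to give an independent velocity to the defects in two systems, the Gross–Pitaevskii fluid and the Ericksen–Leslie nematic. Their nematic model needs nonzero angular momentum along the director, which resembles the nondegeneracy conditions below. We know of no earlier construction or classification of Hall terms for a general nonabelian group.

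**The main results in this paper.** We answer the nonabelian question in the original PCF variables. The new results are:

1. A complete classification for $SO(3)$ in three dimensions. Exactly one nonzero Hall term satisfies the Jacobi identity (Theorem 1).
2. Hall terms for every Lie group in even dimensions and for parallel defect lines, and for every nonsolvable group at generic three-dimensional states (Theorem 2).
3. The action principle and circulation theorem for these systems (Theorem 3).
4. A classification, in all dimensions, of the Hall terms that move the defects with a single velocity (Theorem 4).

**Outline.** Section 2 states the results for $SO(3)$. Section 3 develops the theory for an arbitrary group. Section 4 classifies single-velocity defect dynamics. The Appendix proves uniqueness for $SO(3)$.

## 2 The example of broken rotational symmetry

### 2.1 Background for Hall terms

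In this subsection $\mathfrak o$ is any finite-dimensional real Lie algebra and space has dimension $d\ge2$. As in Holm [2002], $\mathrm{ad}^*$ is the negative transpose of $\mathrm{ad}$. The covariant derivative is $D=\mathrm d-\mathrm{ad}_\gamma$ on $\mathfrak o$-valued fields and $D=\mathrm d-\mathrm{ad}^*_\gamma$ on $\mathfrak o^*$-valued fields. We set

$$B_{ij}=\partial_i\gamma_j-\partial_j\gamma_i-[\gamma_i,\gamma_j],$$

which has the opposite sign to Holm's $B_{ij}$. Then

$$DB=0,\qquad \delta B=D\,\delta\gamma,\qquad \pounds_u\gamma=i_uB+D(\gamma(u)).\tag{2.1}$$

The other variables are the momentum density $m$, an advected density $\rho>0$ and the $\mathfrak o^*$-valued charge density $\sigma$. For a Hamiltonian $h$, write $u=\delta h/\delta m$, $\nu=\delta h/\delta\sigma$ and $J=\delta h/\delta\gamma$. We study the equations

$$\begin{aligned}
(\partial_t+\pounds_u)\,m&=-\rho\,\mathrm d\frac{\delta h}{\delta\rho}-\langle\sigma,\mathrm d\nu\rangle-\langle D\!\cdot\! J,\gamma\rangle+f, &\qquad (\partial_t+\pounds_u)\,\rho&=0,\\
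(\partial_t+\pounds_u)\,\sigma&=D\!\cdot\! J+\mathrm{ad}^*_\nu\sigma, & (\partial_t+\pounds_u)\,\gamma&=D\nu+PJ .
\end{aligned}\tag{2.2}$$

Here $f(\eta)=\langle J,i_\eta B\rangle$ is the ***Peach–Koehler force***. For $P=0$ these are the PCF equations, whose bracket satisfies the Jacobi identity by Holm and Kupershmidt [1988].

A ***Hall term*** is a skew bilinear form $P(K,J)=\langle K,PJ\rangle$ whose coefficients are smooth functions on an open set of values of $(x,m,\rho,\sigma,\gamma,\nabla\gamma)$. It adds

$$\int P\Big(\frac{\delta G}{\delta\gamma},\frac{\delta H}{\delta\gamma}\Big)\,d^dx$$

to the bracket $\{G,H\}$. We call $P$ ***admissible*** if the new bracket satisfies the Jacobi identity for all smooth local fields with values in that open set. The cyclic sum in this identity depends only on the first variational derivatives of its arguments, see Olver [1993, §7.1]. Hence it suffices to test it on linear functionals with compactly supported coefficients.

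For $U(1)$, the known Hall term is $PJ=-i_\xi B$ with slip velocity $\xi=-J/\sigma$. This velocity makes the ***Magnus force*** $i_\xi\langle\sigma,B\rangle$ equal to $f$.

### 2.2 Hamiltonian dynamics of disclinations

Now let $d=3$ and $\mathfrak o=so(3)$. Put $B^i=\frac12\epsilon^{ijk}B_{jk}$ and $b^i=\langle\sigma,B^i\rangle$. The same force balance reads $b\times\xi=f$. It has no solution unless $b\cdot f=0$, so we give the slip a fourth component.

**Key concept: a four-component slip.** Let $(\,,)$ be the invariant inner product on $\mathfrak o$. Define

$$g^{ij}=(B^i,B^j),\qquad \Delta=\det(g^{ij}),\qquad \theta_i=|\Delta|^{1/4}g_{ij}B^j,\tag{2.3}$$

where $g_{ij}$ is the inverse matrix. Since $g^{ij}$ has density weight two and $\Delta$ has weight four, $\theta$ is an ordinary $\mathfrak o$-valued one-form. For $Z=(\xi,\lambda)$ and $Z'=(\xi',\lambda')$ in $\mathbb R^3\oplus\mathbb R$, set

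$$E(Z)=i_\xi B+\lambda\theta,\qquad F(Z,Z')=B(\xi,\xi')+\lambda\,\theta(\xi')-\lambda'\,\theta(\xi).\tag{2.4}$$

The Hall term is defined by the ***force balance***

$$PJ=-E(Z),\qquad\text{where}\quad\langle\sigma,F(Z,Z')\rangle=\langle J,E(Z')\rangle\quad\text{for all }Z'.\tag{2.5}$$

With $c=\langle\sigma,\theta\rangle$ and $f_0=\langle J,\theta\rangle$, this says $b\times\xi+\lambda c=f$ and $c\cdot\xi=-f_0$. Its solution is

$$P_*J=\xi\times B-\lambda\theta,\qquad \xi=\frac{f\times c-f_0\,b}{b\cdot c},\qquad \lambda=\frac{b\cdot f}{b\cdot c}.\tag{2.6}$$

For $so(3)$ we have $\Delta=(\det B)^2$ and $b\cdot c=|\Delta|^{1/4}|\sigma|^2$.

**Theorem 1.** *Let $\mathfrak o=so(3)$ and $d=3$. On any connected open set on which $\sigma\ne0$ and $\det B\neq0$, the admissible Hall terms are exactly $P=0$ and $P=P_*$.*

Admissibility of $P_*$ is a case of Theorem 2. Uniqueness is proved in the Appendix. The theorem assumes nothing about how the defects move, or about the dependence of $P$ on its arguments.

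**Remarks on the geometry.** The form $F$ extends $B$ to a self-dual curvature in four dimensions, and $\lambda$ displaces space in the normal direction. Several known ideas enter here.

- Connections with nondegenerate $\langle\sigma,F\rangle$ are the fat connections of Weinstein [1980]. For $SO(3)$ in four dimensions they are the definite connections of Fine and Panov [2009].
- The flow $\partial_t\gamma=\lambda\theta$ is the instanton evolution in Ashtekar's variables, see Samuel [1988]. Peldán [1992] extended those variables to other gauge groups.
- The commutator (3.8) below is the hypersurface deformation algebra of Teitelboim [1973].

Our contribution is to show that these structures yield a Poisson bracket on the three-dimensional fields alone, and that for $SO(3)$ the Jacobi identity forces them.

**Characteristic speeds.** If the Hamiltonian density contains no derivatives, then (2.2) is a first-order system. For analytic Hamiltonians and analytic data it has local solutions, by the Cauchy–Kovalevskaya theorem. However, it is generically not hyperbolic.

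**Proposition.** *For a Hamiltonian density without derivatives and $P=P_*$, the characteristic speeds in the direction of a covector $k$ include $k\cdot u+\omega$, where*

$$\omega=\frac{-\,\sigma\cdot(k\!\cdot\! J)\pm i\,|\sigma\times(k\!\cdot\! J)|}{|\sigma|^2}.\tag{2.7}$$

*Proof.* Take the exterior product of $k$ with the principal part of the linearized $\gamma$ equation. This gives a closed equation for $\delta B=k\wedge\delta\gamma$,

$$-\omega\,\delta B=k\wedge(\partial_BP[\delta B]\,J).$$

Its eigenvalues therefore give eigenvalues of the full symbol.

For $\omega$ as in (2.7), the complex vector $\tau=\omega\sigma+k\cdot J$ satisfies $\tau\cdot\tau=0$. By continuity we may assume $\tau\ne0$. The vector $\eta^i=\langle\tau,B^i\rangle$ then satisfies $\langle\tau,F(\eta,\cdot)\rangle=0$.

Choose $\delta B=k\wedge i_\eta B$. This is nonzero, since $i_\eta B$ has rank two. It is an infinitesimal linear change of coordinates, so $\delta\theta=k\,\theta(\eta)$ and

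$$\delta F(Z,Z')=k(\xi)F(\eta,Z')+k(\xi')F(Z,\eta).$$

Vary (2.5) and put $Y=\delta Z+k(\xi)\eta$. The terms containing $k(\xi')$ cancel by (2.5), leaving

$$\langle\sigma,F(Y,Z')\rangle=-\langle k\!\cdot\! J,F(\eta,Z')\rangle=\omega\langle\sigma,F(\eta,Z')\rangle .$$

Thus $Y=\omega\eta$ and $\delta(PJ)=-\omega\, i_\eta B-k\,F(Z,\eta)$. The exterior product with $k$ gives the eigenvalue equation. ∎

### 2.3 Summary for broken rotational symmetry

There are two Hamiltonian theories in this class. One freezes the disclinations into the fluid. The other is (2.6), which needs a defect density of full rank. For Hamiltonians without derivatives, it has complex characteristics unless every $J^i$ is parallel to $\sigma$.

## 3 Hall terms and action principles for an arbitrary group

### 3.1 The Jacobi identity

Below, $\sum$ denotes the cyclic sum over $(1,2,3)$. Given test currents $J_a$, let $\delta_a$ be the variation

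$$\delta_a\rho=0,\qquad\delta_a\sigma=D\cdot J_a,\qquad\delta_a\gamma=PJ_a .$$

**Lemma 1.** *A Hall term is admissible if and only if both of the following hold.*

*(i) Locally, $P$ is a function of $(\rho,\sigma,B)$ that is equivariant under $\mathfrak o$ and $gl(d)$.*

*(ii) For all test currents,*

$$\mathrm{Jac}:=\int\sum(\delta_1P)(J_2,J_3)\,d^dx=0.\tag{3.1}$$

*Moreover, an admissible $P$ satisfies, for every covector $k$,*

$$P'[\,k\!\cdot\! J,\ k\wedge PJ\,](J,K)=0,\tag{3.2}$$

*where $P'[\delta\sigma,\delta B]$ is the derivative at fixed $\rho$.*

*Proof.* Take three functionals, each linear in one field. If at most one involves $\gamma$, then $P$ does not enter the cyclic sum. If exactly two do, the Jacobi identity says that $P$ is invariant under the flow of the third. There are three such flows.

- The functional $\int\rho\psi$ changes only $m$, by $-\rho\,\mathrm d\psi$. Hence $P$ is independent of $m$.
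- The functional $\int\langle\sigma,\nu\rangle$ generates gauge transformations. Those with $\nu=0$ at a point change $\gamma$ and the symmetric part of $\nabla\gamma$ there arbitrarily, while fixing $\sigma$ and $B$. Hence $P$ depends on $\gamma$ only through $B$. The remaining gauge transformations give $\mathfrak o$-equivariance.
- The functional $\int m\cdot u$ generates diffeomorphisms. These give independence of $x$ and $gl(d)$-equivariance.

Conversely, (i) implies invariance under all three flows. If all three functionals involve $\gamma$, the Jacobi identity is (3.1).

Finally, take $(J_1,J_2,J_3)=(\psi J,J,K)$ for a function $\psi$. The terms without $\mathrm d\psi$ cancel by skew symmetry. What remains is (3.2) with $k=\mathrm d\psi$. ∎

**Slip systems.** Let $\mathcal Z$ be a vector space. Suppose we are given an $\mathfrak o$-valued one-form $E(Z)$, linear in $Z\in\mathcal Z$, and a skew bilinear $F(Z,Z')\in\mathfrak o$. Both are functions of $B$. For a field $Z$, let $\partial_Z$ denote the variation $\delta\gamma=E(Z)$, with the arguments of $E$ and $F$ held fixed.

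We call $(E,F)$ a ***slip system*** if some skew bilinear operation $[\![\,,]\!]$ on $\mathcal Z$-valued fields satisfies

$$\partial_ZE(Z')-\partial_{Z'}E(Z)=-E([\![Z,Z']\!])-D\big(F(Z,Z')\big),\tag{3.3}$$

$$\sum\Big(\partial_{Z_1}F(Z_2,Z_3)+F([\![Z_1,Z_2]\!],Z_3)\Big)=0.\tag{3.4}$$

**Lemma 2.** *Let $(E,F)$ be a slip system and let $W(\rho,\sigma,B):\mathcal Z^*\to\mathcal Z$ be skew. Put $f_a=\langle J_a,E(\cdot)\rangle$, $Z_a=Wf_a$ and $PJ_a=-E(Z_a)$. Then*

$$\mathrm{Jac}=\int\sum\Big(f_1([\![Z_2,Z_3]\!])-\langle\delta_1\sigma,F(Z_2,Z_3)\rangle-f_2\big((\delta_1W)f_3\big)\Big)\,d^dx.\tag{3.5}$$

*If $\langle\sigma,F\rangle$ is nondegenerate and $W$ is defined by (2.5), then $\mathrm{Jac}=0$.*

*Proof.* We have $P(J_2,J_3)=-f_2(Wf_3)$. Varying $W$ gives the last term of (3.5). On functions of $B$ one has $\delta_a=-\partial_{Z_a}$. The variations of $f_1$ therefore contribute

$$-\langle J_1,\partial_{Z_2}E(Z_3)-\partial_{Z_3}E(Z_2)\rangle$$

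to the cyclic sum. Equation (3.3) and an integration by parts turn this into the first two terms of (3.5).

If $W$ is invertible, write $f_a=\Lambda(Z_a,\cdot)$. Differentiating the inverse gives

$$-f_2\big((\delta W)f_3\big)=(\delta\Lambda)(Z_2,Z_3).\tag{3.6}$$

For $\Lambda=\langle\sigma,F\rangle$ we have $\delta_1\Lambda=\langle\delta_1\sigma,F\rangle-\langle\sigma,\partial_{Z_1}F\rangle$. The terms in $\delta_1\sigma$ cancel. The remaining integrand is the pairing of $-\sigma$ with the left side of (3.4). ∎

### 3.2 Three families of Hall terms

**Theorem 2.** *The following Hall terms satisfy the Jacobi identity.*

*(a) **Even dimensions.** For any $\mathfrak o$, on the set where $\langle\sigma,B\rangle$ is nondegenerate,*

$$PJ=-i_\xi B,\qquad i_\xi\langle\sigma,B\rangle=f .$$

*(b) **Parallel defect lines.** For any $\mathfrak o$ and $d=3$,*

$$PJ=-i_\xi B,\qquad \xi=-\frac{\langle J,\beta\rangle}{\langle\sigma,\beta\rangle},$$

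*on the class of states with $B=\beta\kappa$. Here $\beta(x)\in\mathfrak o$, $\kappa$ is a nowhere vanishing real two-form, and $\langle\sigma,\beta\rangle\ne0$. Every Hamiltonian vector field is tangent to this class.*

*(c) **Generic three-dimensional states.** For $d=3$ and any invariant symmetric bilinear form on $\mathfrak o$, the term (2.6) on the set where $\Delta\ne0$ and $b\cdot c\neq0$.*

The form in (c) may be indefinite or degenerate. If its rank is at least three, the set in (c) is open and dense. This covers all compact groups of dimension at least three. It also covers every nonsolvable group, including $E(3)$, because the Killing form is nondegenerate on a Levi factor.

*Proof of (a).* Take $E(\xi)=i_\xi B$, $F=B$ and the Lie bracket of vector fields. Write $L_\xi=i_\xi D+Di_\xi$ for the covariant Lie derivative. By (2.1), $\partial_\xi B=L_\xi B$. Computing $L_\xi i_\eta B$ in two ways gives

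$$i_{[\xi,\eta]}B+i_\eta L_\xi B=i_\xi L_\eta B-D(B(\xi,\eta)),$$

which is (3.3). The left side of (3.4) equals

$$\sum\Big(D_{\xi_1}\big(B(\xi_2,\xi_3)\big)-B([\xi_1,\xi_2],\xi_3)\Big)=DB(\xi_1,\xi_2,\xi_3)=0 .$$

Thus we have a slip system, in any dimension. The Hall term is equivariant by construction, so Lemmas 1 and 2 apply.

*Proof of (b).* By (2.1), the $\gamma$ equation becomes

$$(\partial_t+\pounds_{u+\xi})\gamma=D\big(\nu+\gamma(\xi)\big).\tag{3.7}$$

Diffeomorphisms and gauge transformations preserve the form $B=\beta\kappa$, so the Hamiltonian vector fields are tangent to the class. The Jacobi sum there is consequently independent of how $P$ is extended to other $B$. Equivariance along the class is clear.

It remains to check (3.1). By a partition of unity, we may work in a ball in which $\kappa_{12}\neq0$ after relabeling the axes. Vector fields in the span of $\partial_1,\partial_2$ are closed under the Lie bracket. They therefore form a slip system, on which $\langle\sigma,B\rangle$ is nondegenerate.

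The Hall term of this slip system extends the one in (b). Indeed, the given $\xi$ solves $i_\xi\langle\sigma,B\rangle=f$, and adding a vector in $\ker\kappa$ moves it into that span without changing $i_\xi B$. Lemma 2 now gives (3.1).

*Proof of (c).* We show that (2.4) is a slip system. First consider the variation $\delta B=k\wedge\theta$, that is, $\delta B^l=\epsilon^{lij}k_i\theta_j$. Since $(\theta_j,B^n)=|\Delta|^{1/4}\delta^n_j$,

$$\delta g^{ln}=|\Delta|^{1/4}(\epsilon^{lin}+\epsilon^{nil})k_i=0 .$$

The identity $\epsilon^{lij}g_{pl}g_{ri}g_{qj}=\epsilon_{prq}/\Delta$ then gives

$$\delta\theta=-i_{k^\sharp}B,\qquad (k^\sharp)^r:=|\Delta|^{1/2}\Delta^{-1}g^{ri}k_i .$$

Define

$$[\![(\xi,\lambda),(\eta,\mu)]\!]=\Big([\xi,\eta]+(\mu\,\mathrm d\lambda-\lambda\,\mathrm d\mu)^\sharp,\ \ \xi(\mu)-\eta(\lambda)\Big).\tag{3.8}$$

By multilinearity we may treat vector and scalar arguments separately. The cases with only vector arguments were done in (a). Since $\theta$ is an equivariant function of $B$, we have $\partial_\xi\theta=L_\xi\theta$. Also $\partial_\lambda B=D(\lambda\theta)$.

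For the pair $(\xi,\lambda)$, the left side of (3.3) is

$$\lambda L_\xi\theta-i_\xi D(\lambda\theta)=-\xi(\lambda)\,\theta+D\big(\lambda\theta(\xi)\big),$$

as required. For the pair $(\lambda,\mu)$, the terms containing $D\theta$ cancel. What remains is the variation of $\theta$ under $\delta B=k\wedge\theta$, with $k=\mu\,\mathrm d\lambda-\lambda\,\mathrm d\mu$. This equals $-i_{k^\sharp}B$, as required.

There are three further cases of (3.4).

- For $(\xi,\eta,\lambda)$ the sum is
$$-\lambda(L_\xi\theta)(\eta)+\lambda(L_\eta\theta)(\xi)+D(\lambda\theta)(\xi,\eta)-\lambda\theta([\xi,\eta])+\eta(\lambda)\theta(\xi)-\xi(\lambda)\theta(\eta).$$
It vanishes because $(L_\xi\theta)(\eta)-(L_\eta\theta)(\xi)=D\theta(\xi,\eta)-\theta([\xi,\eta])$.
- For $(\xi,\lambda,\mu)$ the variations give $-B(k^\sharp,\xi)$ and the brackets give $B(k^\sharp,\xi)$.
- For three scalars the sum is $-\theta\big(\sum\lambda_3(\lambda_2\,\mathrm d\lambda_1-\lambda_1\,\mathrm d\lambda_2)^\sharp\big)=0$.

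Formula (2.6) shows that $\langle\sigma,F\rangle$ is nondegenerate when $b\cdot c\ne0$. The construction is equivariant, so Lemmas 1 and 2 finish the proof. ∎

**Remark.** In cases (a) and (b), equation (3.7) conserves the conjugacy class of the holonomy around every loop moving with velocity $u+\xi$. This is the nonabelian counterpart of the conservation of vortex number. The states in (b) need not be abelian. They include the pullback, by a submersion, of any planar connection with nowhere vanishing curvature.

### 3.3 Euler–Poincaré equations

In each case of Theorem 2 the Hall term solves (2.5), with $E(\xi)=i_\xi B$ and $F=B$ in (a) and (b). Give the defects a velocity $V$ with values in $\mathcal Z$, and impose the ***kinematic equations***

$$\partial_t\rho+\mathrm{div}(\rho u)=0,\qquad \partial_t\gamma+E(V)=Dw,\qquad \nu=w+\gamma(u).\tag{3.9}$$

The PCF theory has $V=u$. Here the fluid and the defects are varied independently:

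$$\begin{aligned}
\delta u&=\partial_t\eta+[u,\eta], &\delta\rho&=-\mathrm{div}(\rho\eta), &\delta V&=\partial_tZ+[\![V,Z]\!],\\
\delta\gamma&=-E(Z)+D\Sigma,\quad &\delta w&=\partial_t\Sigma-[w,\Sigma]+F(Z,V).\quad
\end{aligned}\tag{3.10}$$

The fields $\eta,Z,\Sigma$ are arbitrary, with compact support in space and time. These variations preserve (3.9). Indeed, by (3.3) and gauge covariance, the variation of $\partial_t\gamma+E(V)-Dw$ is

$$E\big(\delta V-\partial_tZ-[\![V,Z]\!]\big)+D\big(\partial_t\Sigma-[w,\Sigma]+F(Z,V)-\delta w\big).$$

A related constrained variation, for a Clebsch-parametrized nonabelian connection, underlies the fluid model of Jackiw, Nair and Pi [2000].

**Theorem 3.** *Let $\ell(u,\rho,\nu,\gamma)$ be a PCF Lagrangian whose Legendre transformation in $(u,\nu)$ is invertible, with Hamiltonian $h$. On the states of Theorem 2, the principle $\delta\int\ell\,dt=0$ under (3.9)–(3.10) is equivalent to (2.2) with the corresponding Hall term. The momentum $p=m+\langle\sigma,\gamma\rangle$ satisfies*

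$$(\partial_t+\pounds_u)\,p=-\rho\,\mathrm d\frac{\delta h}{\delta\rho}.\tag{3.11}$$

*Proof.* With $m=\delta\ell/\delta u$, $\sigma=\delta\ell/\delta\nu$ and $J=-\delta\ell/\delta\gamma$,

$$\delta\ell=\int\Big(p\cdot\delta u-\frac{\delta h}{\delta\rho}\delta\rho+\langle\sigma,\delta w\rangle-\langle J-\sigma u,\delta\gamma\rangle\Big)\,d^dx .$$

The coefficient of $\eta$ gives (3.11). The coefficient of $\Sigma$ gives $\partial_t\sigma=D\cdot(J-\sigma u)+\mathrm{ad}^*_w\sigma$, which is the $\sigma$ equation in (2.2). The coefficient of $Z$ gives

$$\langle\sigma,F(V-u,Z)\rangle=\langle J,E(Z)\rangle .$$

Hence $E(V-u)=-PJ$, and (3.9) becomes the $\gamma$ equation.

The equations for $\sigma$ and $\gamma$ imply

$$(\partial_t+\pounds_u)\langle\sigma,\gamma\rangle=\langle D\!\cdot\! J,\gamma\rangle+\langle\sigma,\mathrm d\nu\rangle+\langle\sigma,PJ\rangle .$$

By (2.5), $\langle\sigma,PJ\rangle=-f$. Thus (3.11) is equivalent to the $m$ equation. All the steps are reversible. ∎

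**Corollary (Kelvin circulation theorem).** *For every Hamiltonian, $\oint p/\rho$ is conserved on loops moving with velocity $u$.*

Gay-Balmaz and Tronci [2011] give this law for strains derived from a smooth order parameter. When the defects are frozen in, the force $f$ remains on the right side of (3.11) and generates circulation. Each Hall term of Theorem 2 cancels it exactly.

## 4 Defects that move with a single velocity

We say that a Hall term is of ***transport type*** if every $PJ$ has the form $-i_\xi B$, so that (3.7) holds.

**Theorem 4.** *Let $\dim\mathfrak o\ge2$ and let $P$ be an admissible Hall term of transport type. If $d$ is odd, then $P=0$. If $d$ is even, then near each point of an open dense set, either $P=0$ or*

$$i_\xi\Lambda=f,\qquad \Lambda=\langle\sigma,B\rangle+\rho\,\varphi(B),\tag{4.1}$$

*with $\Lambda$ nondegenerate and $\varphi$ as follows.*

- *For $d=2$, $\varphi_{12}$ is an $\mathrm{ad}$-invariant function of $B_{12}$ that is homogeneous of degree one.*
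- *For $d\ge4$, $\varphi=\langle\zeta,B\rangle$, where $\zeta\in\mathfrak o^*$ is constant and annihilates $[\mathfrak o,\mathfrak o]$.*

*Conversely, all these Hall terms are admissible.*

*Proof.* We work on the open dense set on which $\xi\mapsto i_\xi B$ is injective and the rank of $P$ is locally constant. If $d\ge3$, we also require that the $B_{ij}$ are not all parallel in $\mathfrak o$.

There the map $J\mapsto f$ is onto. Skew symmetry of $P$ shows that $\xi=Wf$ for a unique skew $W$, which inherits the equivariance of $P$. Thus (3.5) applies with $F=B$. Subscripts on $W$ denote partial derivatives.

*Step 1: dependence on $\sigma$.* Define the $\mathfrak o$-valued function $C$ by

$$\langle\tau,C\rangle=\langle\tau,B(\xi_2,\xi_3)\rangle+f_2(W_\sigma[\tau]f_3).$$

Choose $J_1$ so that $\alpha=f_1$ lies in $\ker W$. Then $\delta_1\gamma=0$, and (3.5) becomes

$$\int\Big(\langle J_1,DC\rangle+\alpha\big([\xi_2,\xi_3]+(\delta_2W)f_3-(\delta_3W)f_2\big)\Big)\,d^dx=0.\tag{4.2}$$

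The currents with $\alpha=0$ show that $DC$ lies in the $d$-dimensional space $\{i_\eta B\}$ at each point. Multiplying $J_2$ by a function shows that $k\otimes C$ lies there too, for every covector $k$. If $C\ne0$, all the $B_{ij}$ are therefore parallel to $C$. This is excluded for $d\ge3$.

For $d=2$ we get $C=\psi B_{12}$, and $\psi D_iB_{12}$ must be parallel to $B_{12}$. But $D_iB_{12}$ can be chosen freely at a point without changing $\psi$ there. Thus $C=0$ in all cases. In particular, $\alpha\circ W_\sigma=0$.

*Step 2: $W$ is zero or invertible.* Suppose $W\neq0$, so that its rank is at least two. Equivariance gives

$$\delta_aW=-\pounds_{\xi_a}W+W_\rho\,\mathrm{div}(\rho\xi_a)+W_\sigma[\,\cdots].$$

Fix a point at which $\xi_2$ and $\xi_3$ are nonzero. Multiplying the $J_a$ by functions equal to one there, we can arrange $\mathrm{div}(\rho\xi_a)=0$ at that point.

Since $\alpha\circ W=0$, we have $\alpha((\pounds_{\xi_2}W)f_3)=\alpha([\xi_2,\xi_3])$. So (4.2) reduces to $\alpha([\xi_2,\xi_3])=0$, that is,

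$$\alpha\big((\xi_2\cdot\nabla W)f_3\big)=\alpha\big((\xi_3\cdot\nabla W)f_2\big).$$

This holds for all fields. Put the point at the origin and add $\frac12(k\cdot x)^2e$ to $\gamma$, where $e$ is a constant $\mathfrak o$-valued covector. The only effect on the last equation is to change $\partial_lB$ by $k_l\,k\wedge e$. Subtracting, we find

$$k(\xi_2)\,\alpha\big(W_B[k\wedge e]f_3\big)=k(\xi_3)\,\alpha\big(W_B[k\wedge e]f_2\big).$$

Take $\xi_2$ independent of $\xi_3$. Then $\alpha(W_B[k\wedge e]f_3)=0$ when $k(\xi_3)=0$ and $k(\xi_2)\ne0$. By linearity it holds whenever $k(\xi_3)=0$. These forms $k\wedge e$ span all $\mathfrak o$-valued two-forms, so $\alpha(W_B[\cdot]f_3)=0$.

A traceless matrix $X$ fixes $\rho$ and $\sigma$. Equivariance under $X$ therefore gives $\alpha(X\xi_3)=0$. As this holds for all such $X$, we have $\alpha=0$. Thus $W$ is invertible and $d$ is even. For odd $d$ we conclude that $P=0$ on a dense set, and hence everywhere.

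*Step 3: the invertible case.* By $C=0$ and (3.6), locally $\Lambda=\langle\sigma,B\rangle+\Phi(\rho,B)$. As in Lemma 2, the first part contributes nothing to $\mathrm{Jac}$. With $\varphi=\partial\Phi/\partial\rho$, equivariance gives

$$\delta_1\Phi=-\pounds_{\xi_1}\Phi+\varphi\,\mathrm{div}(\rho\xi_1).$$

Integration by parts in (3.5) now yields

$$\mathrm{Jac}=\int\Big(\sum(\Phi-\rho\varphi)([\xi_1,\xi_2],\xi_3)-\rho\,\mathrm d\varphi(\xi_1,\xi_2,\xi_3)\Big)\,d^dx .\tag{4.3}$$

The $\xi_a$ are arbitrary. For $\xi_2=\psi\xi_1$ the integrand is $\xi_1(\psi)\,(\Phi-\rho\varphi)(\xi_1,\xi_3)$. Hence $\Phi=\rho\varphi$, and $\varphi$ depends only on $B$. The remaining condition is $\mathrm d\varphi=0$.

For $d=2$ this condition is automatic, and equivariance gives the stated form of $\varphi$.

For $d\ge4$, the perturbation used in Step 2 gives $k\wedge\varphi'[k\wedge e]=0$. Fix $\beta\in\mathfrak o$. Then $\varphi'[\beta\,k\wedge k']$ is divisible by both $k$ and $k'$, so it is a multiple of $k\wedge k'$. A linear map having every decomposable two-form as an eigenvector is scalar. Thus $\varphi'[\delta B]=\langle\zeta(B),\delta B\rangle$.

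It follows that $\varphi_{12}$, and hence $\zeta$, depends only on $B_{12}$. Likewise $\zeta$ depends only on $B_{13}$, so it is constant. Equivariance removes the additive constant in $\varphi$ and makes $\zeta$ annihilate $[\mathfrak o,\mathfrak o]$.

The converse follows from (4.3) and Lemma 1. ∎

**Conclusions.** The Hall description of moving vortices extends to every order parameter group when the defects are planar or locally parallel. For generic three-dimensional defect densities it cannot extend with a single slip velocity. For $SO(3)$, its only Hamiltonian replacement is (2.6).

These classifications concern Hall terms as defined in Section 2.1. They do not exclude models with additional fields, higher derivatives or nonlocal brackets. We have not proved Sobolev well-posedness for cases (a) and (b) of Theorem 2.

## Appendix. Uniqueness for $SO(3)$

We show that equivariance and (3.2) allow at most one nonzero value of $P$ at each point. Since $P_*$ is admissible and nowhere zero, that value is $P_*$. Continuity and connectedness then prove Theorem 1.

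**Normal form.** Choose an orthonormal basis of $\mathfrak o$, of either orientation, in which $\det B>0$. We use only that $\mathrm{ad}(\mathfrak o)$ consists of all skew matrices. Choose linear coordinates in which $B$ is the identity matrix at the given point. This identifies internal and spatial vectors.

Let $n_0=\sigma/|\sigma|$. Let $n_\pm$ be conjugate null vectors orthogonal to $n_0$, with $n_+\cdot n_-=1$. Writing $v*w=i\,v\times w$, label them so that

$$n_0*n_\pm=\pm n_\pm,\qquad n_+*n_-=n_0 .$$

Denote the current $n_a\otimes n_b$ by $[ab]$, with the internal index first. Put $Q=i|\sigma|P$, extended complex bilinearly.

Simultaneous rotation of both indices about $n_0$ fixes $(\rho,\sigma,B)$. Hence $Q$ pairs only currents of opposite total weight. Its independent entries are

$$\begin{aligned}
a&=Q([--],[++]), & s&=Q([-+],[+-]), & q&=Q([00],[-+]), & r&=Q([00],[+-]),\\
y_1&=Q([-0],[+0]), & y_2&=Q([0-],[+0]), & y_3&=Q([-0],[0+]), & y_4&=Q([0-],[0+]).
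\end{aligned}$$

Since $P$ is real, $r=-\bar q$ and $y_2=\bar y_3$.

**Eliminating the derivatives.** Take $k=n_+$ and write $QJ$ as a sum of terms $\alpha\otimes\beta$. Let $X$ be the corresponding sum of the maps $v\mapsto(\alpha\cdot v)\,k*\beta$. Then $\delta B=k\wedge PJ$ is the action on $B$ of the spatial matrix $-X/|\sigma|$.

If $\tau=k\cdot J$ is orthogonal to $n_0$, let $Rv=(n_0*\tau)*v$. The simultaneous rotation $-R/|\sigma|$ produces $\delta\sigma=\tau$ and fixes $B$.

Let $T_J$ be the operator on currents obtained by letting $X$ act on the spatial index and $R$ act on both indices as a derivation. When $X$ is traceless, equivariance gives

$$|\sigma|\,P'[k\!\cdot\! J,\,k\wedge PJ](K,L)=P(T_JK,L)+P(K,T_JL).$$

We need five currents. For each of them $\mathrm{tr}\,X=0$ and $\tau\cdot n_0=0$. Basis vectors that are not listed are sent to zero.

| $J$ | $T_J$ on the spatial index | $T_J$ on the internal index |
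|---|---|---|
| $[-+]$ | $n_0\mapsto-q\,n_+$ | $0$ |
| $[00]$ | $n_-\mapsto-q\,n_0$ | $0$ |
| $[+0]$ | $n_-\mapsto-y_1n_+$ | $0$ |
| $[0+]$ | $n_-\mapsto-y_3n_+$ | $0$ |
| $[+-]$ | $n_-\mapsto(s+1)n_0,\ \ n_0\mapsto-(r+1)n_+$ | $n_-\mapsto n_0,\ \ n_0\mapsto-n_+$ |

Polarizing (3.2) in $J$ gives the algebraic condition

$$Q(T_{J_1}J_2+T_{J_2}J_1,K)+Q(J_2,T_{J_1}K)+Q(J_1,T_{J_2}K)=0 .$$

We evaluate it on eight triples.

| | $J_1,\ J_2,\ K$ | Equation |
|---|---|---|
| (A1) | $[-+],[00],[-0]$ | $q(y_3-q)=0$ |
| (A2) | $[-+],[00],[0-]$ | $q(y_4+q)=0$ |
| (A3) | $[-+],[+-],[-0]$ | $qs=y_3+q$ |
| (A4) | $[-+],[+-],[0-]$ | $y_4+(s+1)q+s=0$ |
| (A5) | $[00],[+-],[-0]$ | $(q+1)y_1+(r+1)(y_3-q)=0$ |
| (A6) | $[+-],[+-],[-0]$ | $(s+1)y_1=(r+1)s-r$ |
| (A7) | $[0+],[+-],[--]$ | $(y_3+1)a=y_3+y_4$ |
| (A8) | $[+0],[-+],[--]$ | $qa=0$ |

**Solving the equations.** Suppose $q=0$, so that $r=0$. Then (A3) gives $y_3=0$, and hence $y_2=0$. In turn, (A5), (A6), (A4) and (A7) give $y_1=0$, $s=0$, $y_4=0$ and $a=0$. Thus $P=0$.

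Suppose $q\neq0$. Then (A1), (A2) and (A8) give $y_3=q$, $y_4=-q$ and $a=0$. Next (A3) gives $s=2$, and (A4) gives $q=-1$. Hence $r=1$ and $y_2=-1$, and (A6) gives $y_1=1$. All eight entries are determined:

$$(a,s,q,r,y_1,y_2,y_3,y_4)=(0,\,2,\,-1,\,1,\,1,\,-1,\,-1,\,1).$$

This completes the proof. As a check, evaluating (2.6) at $B=\mathrm{Id}$ gives the same eight values. ∎
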